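\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of the Bochner identities\\ for the K\"ahlerian gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\gl}{\mathfrak{gl}(m,\mathbb{C})}
\newcommand{\Cm}{\mathbb{C}^m}
\newcommand{\bCm}{\overline{\mathbb{C}^m}}
\newcommand{\ct}{\mathcal{C}}
\newcommand{\Sr}{\mathbf{S}_{\rho}}

\begin{document}
\maketitle

\begin{abstract}
The K\"ahlerian gradients satisfy a sequence of Bochner identities, one in
each degree $q$, which were found by Homma. We prove them by raising the
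identity of degree one to the $q$-th power. That identity says that two
endomorphisms of a triple tensor product have the same contraction. The two
endomorphisms commute, and Homma's coefficients appear as soon as the power is
multiplied out. No recursion has to be solved and no generating function is
used. The argument also gives his relations in the enveloping algebra and the
identities on twisted bundles.

\noindent 2020MSC: 17B35, 53C55, 58J60.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Many first order operators of Riemannian geometry, such as $d$, $d^{\ast}$ and
the Dirac operator, are obtained by projecting a covariant derivative onto an
irreducible subbundle. Operators of this kind are called \textit{gradients}
\cite{SW}. Each gradient $D$ carries a number, its \textit{conformal weight}
\cite{Fe}. Certain linear combinations of the operators $D^{\ast}D$, with
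coefficients built from these numbers, have order zero and are given by the
curvature. These \textit{Bochner identities} are a source of vanishing theorems
and eigenvalue estimates (see \cite{Br}, \cite{CGH}, \cite{H2}).

On a K\"ahler manifold of complex dimension $m$, the gradients on an irreducible
bundle fall into two families. The operators $D_{-i}$ are the components of
$\nabla^{1,0}$, and the operators $D_{+i}$ are those of $\nabla^{0,1}$. Y.~Homma
proved a Bochner identity of each degree $q$ between the two families
\cite[Theorem 8.5]{H1}. Its coefficients involve the conformal weights
$w_{\pm i}$ and certain polynomials $K_n$ in the higher Casimir elements. His
proof translates the symbols of the gradients into the enveloping algebra
$U(\gl)$, derives there a recursion in two indices, and solves it by comparison
with a generating function.

Other approaches are available. U.~Semmelmann and G.~Weingart \cite{SeW}
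classify the Bochner identities for several holonomy groups, including $U(m)$,
as the $(-1)$-eigenvectors of an involution called the twist. They compute the
twist from a recursion formula for the conformal weight operator. Homma's
relations in $U(\gl)$ can also be extracted, by evaluation and expansion in a
spectral parameter, from the Yangian matrix identity behind M.~Nazarov's quantum
Liouville formula (\cite{N}, \cite[\S 2.10]{M}).

The purpose of this note is to show that the identity of degree $q$ is the
$q$-th power of the identity of degree one. The mixed second derivatives of a
section take values in a space $V\otimes\bCm\otimes\Cm$. Let $\ct$ contract the
last two factors, let $A$ and $B$ be the conformal weight operators of
$V\otimes\bCm$ and $V\otimes\Cm$, and let $Q$ be the operator of rank one on
$\bCm\otimes\Cm$ which contracts and then reinserts the invariant tensor. The
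proof has three steps.
\begin{enumerate}
\item The operators $m-A$ and $B+Q$ commute and have the same contraction. Hence
\begin{equation}
\ct\,(m-A)^q=\ct\,(B+Q)^q. \label{eqn:slogan}
\end{equation}
\item We multiply out $(B+Q)^q$. In each word, a block $B^aQ$ contributes one
Casimir element, and $K_n$ is the sum over all strings of blocks of total length
$n$ (Theorem \ref{thm:power}).
\item We apply \eqref{eqn:slogan} to the second covariant derivative. The result
is Homma's identity in the form in which he states it (Theorem \ref{thm:main}).
\end{enumerate}
Thus one noncommutative binomial expansion takes the place of the recursion, of
the formal power series, and of the computation of the twist. From
representation theory we quote only Pieri's rule and the quadratic Casimir
element with its eigenvalue.

The ingredients of the first step are known. The conformal weight operator is
due to P.~Gauduchon \cite{G}, and reading $D^{\ast}D$ as a contraction of
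$\nabla^2$ is standard \cite{SeW}. The two facts behind \eqref{eqn:slogan} are
essentially the recursion formula of \cite{SeW} for the group $U(m)$. Up to
normalization, they are also defining relations of the affine walled Brauer
algebra of H.~Rui and Y.~Su \cite[Definition 2.7, (8) and (21)]{RS} and of
A.~Sartori \cite[\S 2]{Sa}, where $A$ and $B+Q$ play the role of Jucys--Murphy
elements. Sartori uses them, together with resolvents, to relate the two
families of Casimir elements. Our contribution is the direct passage from these
two facts to the Bochner identities by expansion into words.

Section \ref{sec:rep} fixes the notation and computes the conformal weights.
Section \ref{sec:alg} contains the first two steps. The gradients are introduced
in Section \ref{sec:grad}, and the third step is carried out in Section
\ref{sec:bochner}. In Section \ref{sec:app} we treat twisted bundles and check
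that there are no further identities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations of $U(m)$ and conformal weights}\label{sec:rep}

Let $\{\e_k\}$ be the standard basis of $\Cm$ and $\{\bar\e_k\}$ the conjugate
basis of $\bCm$. The matrix units $e_{st}\in\gl$ act by
\[
e_{st}\e_l=\delta_{tl}\e_s,\qquad e_{st}\bar\e_k=-\delta_{sk}\bar\e_t .
\]
Write $(\pi_\rho,V_\rho)$ for the irreducible unitary $U(m)$-module with highest
weight $\rho=(\rho^1\ge\dots\ge\rho^m)\in\mathbb{Z}^m$, and put
$V_\lambda:=\{0\}$ if $\lambda$ is not dominant. Let $\mu_1,\dots,\mu_m$ be the
standard basis of $\mathbb{Z}^m$. We use two textbook facts (see \cite{Z}).
\begin{enumerate}
\item (Pieri's rule) There are orthogonal decompositions
\[
V_\rho\otimes\Cm=\bigoplus_{i=1}^m V_{\rho+\mu_i},\qquad
V_\rho\otimes\bCm=\bigoplus_{i=1}^m V_{\rho-\mu_i}.
\]
The orthogonal projection onto $V_{\rho\pm\mu_i}$ is denoted by $\Pi_{\pm i}$.
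\item The element $c_2:=\sum_{s,t}e_{st}e_{ts}$ is central in $U(\gl)$ and acts
on $V_\rho$ by the scalar $\chi(\rho):=\sum_i\rho^i(\rho^i+m-2i+1)$. In
particular it acts by $m$ on $\Cm$ and on $\bCm$.
\end{enumerate}

For any two $\gl$-modules $V$ and $W$, consider the operator
\begin{equation}
\Omega_{V,W}:=-\sum_{s,t}e_{st}\otimes e_{ts}
=\tfrac12\bigl(c_2|_V\otimes 1+1\otimes c_2|_W-c_2|_{V\otimes W}\bigr)
\label{eqn:omega}
\end{equation}
on $V\otimes W$. The second expression shows that it is a module endomorphism.
We need three instances of it:
\begin{equation}
\begin{aligned}
A&:=\Omega_{V,\bCm}, & A(\phi\otimes\bar\e_k)&=\textstyle\sum_s e_{sk}\phi\otimes\bar\e_s,\\
B&:=\Omega_{V,\Cm}, & B(\phi\otimes\e_l)&=-\textstyle\sum_s e_{ls}\phi\otimes\e_s,\\
Q&:=\Omega_{\bCm,\Cm},\qquad & Q(\bar\e_k\otimes\e_l)&=\delta_{kl}\textstyle\sum_s\bar\e_s\otimes\e_s.
\end{aligned}\label{eqn:ABQ}
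\end{equation}
We call $A$ and $B$ the \textit{conformal weight operators} of $V$. The
\textit{conformal weights} of $\rho$ are the numbers
\[
w_{-i}:=\rho^i+m-i,\qquad w_{+i}:=-\rho^i+i-1\qquad(1\le i\le m).
\]

\begin{lem}\label{lem:weights}
If $V=V_\rho$, then $A=\sum_i w_{-i}\Pi_{-i}$ and $B=\sum_i w_{+i}\Pi_{+i}$.
\end{lem}
\begin{proof}
By \eqref{eqn:omega}, the eigenvalue on $V_{\rho\pm\mu_i}$ is
\[
\tfrac12\bigl(\chi(\rho)+m-\chi(\rho\pm\mu_i)\bigr)
=\tfrac12\bigl(m-1\mp(2\rho^i+m-2i+1)\bigr)=w_{\pm i}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic relations for conformal weight operators}\label{sec:alg}

Put $\tilde e_{kl}:=-e_{lk}$. For $p\ge0$, let $e^p_{kl}$ and $\tilde e^p_{kl}$
be the $(k,l)$-entries of the $p$-th powers of the matrices $(e_{kl})$ and
$(\tilde e_{kl})$ over $U(\gl)$. Their traces
\[
c_p:=\sum_k e^p_{kk},\qquad \tilde c_p:=\sum_k\tilde e^p_{kk}
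\]
are the \textit{higher Casimir elements}. Note that $c_0=\tilde c_0=m$.

In this section $V$ is an arbitrary $\gl$-module. We let $A$, $B$ and $Q$ act on
$V\otimes\bCm\otimes\Cm$, each on its own pair of factors, and we define the
module map
\[
\ct:V\otimes\bCm\otimes\Cm\to V,\qquad
\phi\otimes\bar\e_k\otimes\e_l\mapsto\delta_{kl}\,\phi .
\]

\begin{lem}\label{lem:contract}
For $p\ge0$ we have
\begin{gather}
\ct A^p(\phi\otimes\bar\e_k\otimes\e_l)=e^p_{lk}\phi,\qquad
\ct B^p(\phi\otimes\bar\e_k\otimes\e_l)=\tilde e^p_{kl}\phi,\label{eqn:entries}\\
\ct B^pQ=\tilde c_p\,\ct.\label{eqn:block}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{eqn:ABQ}, $A^p(\phi\otimes\bar\e_k)=\sum_s e^p_{sk}\phi\otimes\bar\e_s$
and $B^p(\phi\otimes\e_l)=\sum_s\tilde e^p_{sl}\phi\otimes\e_s$. Contraction
gives \eqref{eqn:entries}. The formula for $Q$ then gives
$\ct B^pQ(\phi\otimes\bar\e_k\otimes\e_l)=\delta_{kl}\sum_s\tilde e^p_{ss}\phi$,
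which is \eqref{eqn:block}.
\end{proof}

Since $\ct$ is surjective, \eqref{eqn:block} shows that $\tilde c_p$ acts as a
module endomorphism on every $V$. So $\tilde c_p$ is central, and so is its
image $c_p$ under the automorphism $e_{kl}\mapsto\tilde e_{kl}$. In the notation
of \cite{H1}, we set $K_0:=1$ and, for $n\ge1$,
\begin{equation}
\begin{split}
K_n(-\tilde c)&:=\sum_{i_1+2i_2+\dots+ni_n=n}
\frac{(i_1+\dots+i_n)!}{i_1!\cdots i_n!}\,
\tilde c_0^{\,i_1}\cdots\tilde c_{n-1}^{\,i_n}\\
&\phantom{:}=\sum_{r\ge1}\ \sum_{(a_1+1)+\dots+(a_r+1)=n}
\tilde c_{a_1}\cdots\tilde c_{a_r}.
\end{split}\label{eqn:K}
\end{equation}
The last sum runs over ordered tuples of integers $a_j\ge0$. The two lines agree
because the multinomial coefficient counts the orderings of the factors. The
elements $K_n(-c)$ are defined in the same way from the $c_p$.

\begin{thm}\label{thm:power}
For every $\gl$-module $V$ and every $q\ge0$,
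\begin{equation}
\ct\,(m-A)^q=\ct\,(B+Q)^q=\sum_{p=0}^qK_{q-p}(-\tilde c)\,\ct B^p.
\label{eqn:power}
\end{equation}
\end{thm}
\begin{proof}
Put $X:=m-A$ and $Y:=B+Q$. By the Leibniz rule,
\[
Y=-\sum_{s,t}e_{st}|_{V\otimes\bCm}\otimes e_{ts}|_{\Cm}.
\]
As $A$ is a module endomorphism of $V\otimes\bCm$, it commutes with each term.
Hence $XY=YX$. Lemma \ref{lem:contract} gives $\ct A=-\ct B$ and $\ct Q=m\,\ct$,
that is, $\ct(X-Y)=0$. Therefore
\[
\ct(X^q-Y^q)=\ct(X-Y)\sum_{j=0}^{q-1}X^jY^{q-1-j}=0 .
\]

The power $(B+Q)^q$ is the sum of all words of length $q$ in the letters $B$ and
$Q$. Cut a word after each $Q$. By \eqref{eqn:block}, applied from left to
right,
\[
\ct\,(B^{a_1}Q)\cdots(B^{a_r}Q)\,B^p
=\tilde c_{a_1}\cdots\tilde c_{a_r}\,\ct B^p,
\qquad \sum_{j=1}^r(a_j+1)=q-p.
\]
For fixed $p$, these coefficients add up to $K_{q-p}(-\tilde c)$ by
\eqref{eqn:K}.
\end{proof}

\begin{exam}
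For $q=2$, the words $BB$, $QB$, $BQ$, $QQ$ give
\[
\ct\,(m-A)^2=\ct B^2+m\,\ct B+\tilde c_1\,\ct+m^2\,\ct .
\]
\end{exam}

The relations in the enveloping algebra \cite[Theorem 5.3]{H1} are the matrix
entries of \eqref{eqn:power}. They will not be needed below.

\begin{cor}
The following identities hold in $U(\gl)$:
\begin{align*}
\sum_{p=0}^q\binom qp(-m)^{q-p}e^p_{kl}
&=(-1)^q\sum_{p=0}^qK_{q-p}(-\tilde c)\,\tilde e^p_{lk},\\
\sum_{p=0}^q\binom qp(-m)^{q-p}\tilde e^p_{kl}
&=(-1)^q\sum_{p=0}^qK_{q-p}(-c)\,e^p_{lk}.
\end{align*}
\end{cor}
\begin{proof}
Take $V=U(\gl)$ with left multiplication, evaluate \eqref{eqn:power} on
$1\otimes\bar\e_l\otimes\e_k$, and multiply by $(-1)^q$. This is the first
identity. The automorphism $e_{kl}\mapsto\tilde e_{kl}$ turns it into the
second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The K\"ahlerian gradients}\label{sec:grad}

Let $M$ be a K\"ahler manifold of complex dimension $m$, not necessarily
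compact. Let $\Sr$ be the bundle associated with $V_\rho$ and the unitary frame
bundle, and let $\nabla$ be induced by the Levi-Civita connection. The bundles
associated with $\Cm$ and $\bCm$ are $T^{1,0}(M)$ and $T^{0,1}(M)$. The
equivariant maps $\Pi_{\pm i}$, $A$, $B$, $Q$, $\ct$ define parallel bundle
maps, for which we keep the same letters. Each $\tilde c_p$ acts on $\Sr$ as a
constant, by Schur's lemma.

From now on $\{\e_k\}$ is a local unitary frame of $T^{1,0}(M)$. Identifying
covectors with vectors by the metric, we have
\[
\nabla^{1,0}\phi=\sum_k\nabla_{\e_k}\phi\otimes\bar\e_k,\qquad
\nabla^{0,1}\phi=\sum_l\nabla_{\bar\e_l}\phi\otimes\e_l .
\]

\begin{defini}[\cite{H1}]
The \textit{K\"ahlerian gradients} on $\Sr$ are the operators
\[
D_{-i}:=\Pi_{-i}\nabla^{1,0},\qquad D_{+i}:=\Pi_{+i}\nabla^{0,1}
\qquad(1\le i\le m).
\]
Their formal adjoints are written $D_{\pm i}^{\ast}$.
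\end{defini}

With $\nabla^2_{u,v}:=\nabla_u\nabla_v-\nabla_{\nabla_uv}$, the two mixed second
derivatives of $\phi\in\Gamma(\Sr)$ are
\[
H_-\phi:=\sum_{k,l}\nabla^2_{\bar\e_l,\e_k}\phi\otimes\bar\e_k\otimes\e_l,\qquad
H_+\phi:=\sum_{k,l}\nabla^2_{\e_k,\bar\e_l}\phi\otimes\bar\e_k\otimes\e_l .
\]
Thus $H_-=\nabla^{0,1}\nabla^{1,0}$, while $H_+$ is $\nabla^{1,0}\nabla^{0,1}$
with the last two factors exchanged.

\begin{lem}\label{lem:squares}
For every polynomial $f$,
\begin{align}
\sum_i f(w_{-i})D_{-i}^{\ast}D_{-i}
&=(\nabla^{1,0})^{\ast}f(A)\nabla^{1,0}=-\ct f(A)H_-,\label{eqn:minus}\\
\sum_i f(w_{+i})D_{+i}^{\ast}D_{+i}
&=(\nabla^{0,1})^{\ast}f(B)\nabla^{0,1}=-\ct f(B)H_+.\label{eqn:plus}
\end{align}
\end{lem}
\begin{proof}
Since $\Pi_{-i}$ is an orthogonal projection,
$D_{-i}^{\ast}D_{-i}=(\nabla^{1,0})^{\ast}\Pi_{-i}\nabla^{1,0}$. So the first
equality in \eqref{eqn:minus} follows from Lemma \ref{lem:weights}. For
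$\psi=\sum_k\psi_k\otimes\bar\e_k$, a computation in a frame which is parallel
at the given point shows that
\[
\operatorname{div}\sum_k(\phi,\psi_k)\e_k
=(\nabla^{1,0}\phi,\psi)+(\phi,\ct\nabla^{0,1}\psi).
\]
Hence $(\nabla^{1,0})^{\ast}=-\ct\nabla^{0,1}$, and the second equality follows
because $f(A)$ is parallel. Exchanging the types $(1,0)$ and $(0,1)$ proves
\eqref{eqn:plus}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bochner identities on K\"ahler manifolds}\label{sec:bochner}

Let $R_\rho(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$ be the curvature of $\Sr$. The
\textit{curvature endomorphisms} of \cite{H1} are
\[
R^p_\rho:=\sum_{k,l}\pi_\rho(e^p_{lk})\,R_\rho(\e_k,\bar\e_l)\qquad(p\ge0).
\]
By \eqref{eqn:entries}, this definition can be read as
\begin{equation}
R^p_\rho=\ct A^p(H_+-H_-). \label{eqn:curv}
\end{equation}

\begin{thm}[Homma's Bochner identities]\label{thm:main}
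On any K\"ahler manifold, the gradients on $\Sr$ obey the following relations.
\begin{enumerate}
\item (Degree $0$)
\begin{gather}
\sum_iD_{-i}^{\ast}D_{-i}=(\nabla^{1,0})^{\ast}\nabla^{1,0},\qquad
\sum_iD_{+i}^{\ast}D_{+i}=(\nabla^{0,1})^{\ast}\nabla^{0,1},\label{eqn:0a}\\
\sum_i\bigl(D_{-i}^{\ast}D_{-i}+D_{+i}^{\ast}D_{+i}\bigr)=\nabla^{\ast}\nabla,
\label{eqn:0b}\\
\sum_i\bigl(D_{-i}^{\ast}D_{-i}-D_{+i}^{\ast}D_{+i}\bigr)=R^0_\rho.
\label{eqn:0c}
\end{gather}
The two sums in \eqref{eqn:0a} coincide when $M$ is Ricci-flat.
\item (Degree $1$)
\begin{equation}
\sum_i\bigl(w_{-i}D_{-i}^{\ast}D_{-i}+w_{+i}D_{+i}^{\ast}D_{+i}\bigr)=R^1_\rho.
\label{eqn:1}
\end{equation}
\item (Degree $q$) For every $q\ge0$,
\begin{multline}
\sum_{p=0}^q\binom qp(-m)^{q-p}R^p_\rho
=\sum_i(w_{-i}-m)^qD_{-i}^{\ast}D_{-i}\\
+(-1)^{q+1}\sum_i\Bigl(\sum_{p=0}^q\pi_\rho\bigl(K_{q-p}(-\tilde c)\bigr)
w_{+i}^p\Bigr)D_{+i}^{\ast}D_{+i}.\label{eqn:q}
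\end{multline}
\end{enumerate}
Moreover, each $D_{-i}^{\ast}D_{-i}$ lies in the linear span of the operators
$D_{+j}^{\ast}D_{+j}$ $(1\le j\le m)$ and $R^0_\rho,\dots,R^{m-1}_\rho$.
\end{thm}
\begin{proof}
By \eqref{eqn:curv} and Theorem \ref{thm:power}, the left side of \eqref{eqn:q}
equals
\[
\ct(A-m)^q(H_+-H_-)
=-\ct(A-m)^qH_-+(-1)^q\sum_{p=0}^q\pi_\rho\bigl(K_{q-p}(-\tilde c)\bigr)\ct B^pH_+ .
\]
By Lemma \ref{lem:squares}, this is the right side of \eqref{eqn:q}.

The remaining statements are special cases. Lemma \ref{lem:squares} with $f=1$
gives \eqref{eqn:0a}, and \eqref{eqn:0b} follows because the splitting
$\nabla=\nabla^{1,0}+\nabla^{0,1}$ is orthogonal. The case $q=0$ of
\eqref{eqn:q} is \eqref{eqn:0c}. Here $R^0_\rho$ is the image under $\pi_\rho$
of the endomorphism $\sum_kR(\e_k,\bar\e_k)$ of $T^{1,0}(M)$, where $R$ is the
Riemannian curvature. By the first Bianchi identity this is the Ricci
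endomorphism, so $R^0_\rho=0$ if $M$ is Ricci-flat. Since $K_1(-\tilde c)=m$,
adding $m$ times \eqref{eqn:0c} to the case $q=1$ gives \eqref{eqn:1}.

Finally, $w_{-1}>\dots>w_{-m}$. So for each $i$ there is a polynomial
$f(x)=\sum_{q=0}^{m-1}\alpha_q(x-m)^q$ with $f(w_{-j})=\delta_{ij}$. The
combination of the identities \eqref{eqn:q} with the coefficients $\alpha_q$
proves the last assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some applications}\label{sec:app}

\subsection{Twisted gradients}
Let $E$ be a Hermitian vector bundle on $M$ with a unitary connection of
curvature $R_E$. The tensor product connection on $\Sr\otimes E$ and the
projections $\Pi_{\pm i}\otimes1$ define gradients $D^E_{\pm i}$. Put
\[
\mathfrak{R}^p_E:=\sum_{k,l}\pi_\rho(e^p_{lk})\otimes R_E(\e_k,\bar\e_l).
\]

\begin{cor}[{\cite[Corollary 8.6]{H1}}]
The identity \eqref{eqn:q} holds on $\Sr\otimes E$, with $D^E_{\pm i}$ in place
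of $D_{\pm i}$ and $R^p_\rho\otimes1+\mathfrak{R}^p_E$ in place of $R^p_\rho$.
\end{cor}
\begin{proof}
Let $A$, $B$, $Q$ and $\ct$ act as the identity on $E$. They remain parallel, so
Lemma \ref{lem:squares} is unchanged, while \eqref{eqn:curv} becomes
$\ct A^p(H_+-H_-)=R^p_\rho\otimes1+\mathfrak{R}^p_E$. The proof of \eqref{eqn:q}
now applies as it stands.
\end{proof}

\subsection{Completeness of the identities}
Consider the operators
\[
L_{a,b}:=\sum_ia_iD_{-i}^{\ast}D_{-i}+\sum_ib_iD_{+i}^{\ast}D_{+i},
\]
where the constants $a_i$ and $b_i$ are indexed by the nonzero summands
$V_{\rho-\mu_i}$ and $V_{\rho+\mu_i}$. Let $N$ be the number of nonzero summands
$V_{\rho-\mu_i}$. As in \cite{SeW}, the principal symbol decides which $L_{a,b}$
have order zero.

\begin{prop}
The coefficient vectors of the identities \eqref{eqn:q} with $0\le q\le N-1$
form a basis of the space of all $(a,b)$ for which $L_{a,b}$ has order zero.
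\end{prop}
\begin{proof}
The $a$-parts $((w_{-i}-m)^q)_i$ of these $N$ vectors form an invertible
Vandermonde matrix. So the vectors are independent, and it is enough to show
that $b=0$ whenever $L_{0,b}$ has order zero. We have
$L_{0,b}=(\nabla^{0,1})^{\ast}F\nabla^{0,1}$ with $F=\sum_ib_i\Pi_{+i}$. The
vanishing of its second order symbol means that
\[
(F(\phi\otimes u),\psi\otimes u)=0\qquad
\text{for all }\phi,\psi\in V_\rho,\ u\in\Cm .
\]
This expression is sesquilinear in $u$, so polarization gives $F=0$. Hence
$b=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
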